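# Uniform squeezing does not imply Kähler hyperbolicity

Claude

*Autonomous unpublished manuscript*

## Introduction

A bounded domain $M\subset\mathbb C^n$ is said to be *uniformly squeezing*, or *holomorphic homogeneous regular*, if each of its points can be sent to the origin by an injective holomorphic map of $M$ into the unit ball whose image contains a centred ball of radius independent of the point [LSY, Ye]. A Kähler form is *$d$-bounded* if it has a primitive of bounded length. It is *Kähler hyperbolic* if its lift to the universal covering is $d$-bounded [Gr]. On a uniformly squeezing domain the Kobayashi, Carathéodory, Bergman and Kähler–Einstein metrics are all equivalent. This paper is concerned with the following question:

*Does a uniformly squeezing domain always carry a $d$-bounded Kähler metric equivalent to its invariant metrics? Can one take the Bergman or the Kähler–Einstein metric?*

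Such a metric exists on the familiar examples: strongly pseudoconvex domains, convex domains, homogeneous domains and Teichmüller spaces [Do, KO, Mc, Zi]. As for the general case, Yeung asserted that the Bergman and Kähler–Einstein metrics of every uniformly squeezing domain are Kähler hyperbolic, and that its complex submanifolds satisfy a linear isoperimetric inequality [Ye, Theorem 2(e), Corollary 1(c)]. Later Zimmer introduced the domains of *bounded intrinsic geometry*, whose definition requires a Kähler potential with bounded gradient. For uniformly squeezing domains he verified this requirement family by family, and did not claim it in general [Zi].

We show that in every dimension $n\ge3$ both parts of the question have a negative answer, and that both assertions quoted from [Ye] are false.

In §1 we recall the known results that we use and prove two elementary estimates for the squeezing function.

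In §2 we write down a contractible uniformly squeezing domain whose Bergman and Kähler–Einstein metrics are not Kähler hyperbolic (Theorem 2.1).

§3 and §4 contain the main construction. In §3 we show that ball bundles over deep finite coverings of a bordered Riemann surface are biholomorphic to bounded domains in $\mathbb C^3$, with squeezing function bounded below by an *absolute* constant (Theorem 3.2). Finite coverings preserve the ratio of area to perimeter, and this ratio can be as large as we please. In §4 we combine a sequence of these domains into a single uniformly squeezing domain. It carries no $d$-bounded Kähler metric at all in the class of its invariant metrics, and it does not have bounded intrinsic geometry (Theorem 4.1, Corollary 4.2). This second domain is not simply connected; see 4.5 for what remains open.

All domains are connected.

## §1. Squeezing functions and $d$-bounded metrics: A survey

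**1.1. Notation and definitions.** We write $\Delta$ for the unit disc and $B=B^n$ for the unit ball. The Kobayashi metric and distance of $M$ are denoted by $k_M$ and $d_M$, so that $d_B(0,Z)=\operatorname{artanh}|Z|$. The open Kobayashi ball of radius $r$ about $q$ is $N_M(q,r)$.

The *squeezing function* $s_M(q)$ is the supremum of those $r$ for which there is an injective holomorphic map $\varphi\colon M\to B$ with $\varphi(q)=0$ and $\varphi(M)\supset rB$. It is a biholomorphic invariant, and uniform squeezing means $\inf s_M>0$. Two metrics are *equivalent* if their ratio lies between two positive constants.

Following [Zi], a domain has *bounded intrinsic geometry* if it carries a complete Kähler metric $g$ with bounded sectional curvature and positive injectivity radius, together with a $C^2$ function $\lambda$ whose Levi form is equivalent to $g$ and for which $|\partial\lambda|_g$ is bounded.

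**1.2. Theorem.**

*a)* [LSY; Ye, Theorem 2(a)] *On a uniformly squeezing domain the Bergman and Kobayashi metrics are equivalent.*

*b)* [NA; see also KZ] *There is $c_n>0$ such that $s_M\ge c_n$ for every bounded convex domain $M\subset\mathbb C^n$.*

*c)* [CY, MY] *A bounded pseudoconvex domain carries a complete Kähler–Einstein metric of negative Ricci curvature. It is unique up to scale and invariant under automorphisms.*

*d)* [Zi] *On a domain of bounded intrinsic geometry, a metric $g$ as in 1.1 is equivalent to the Bergman metric.*

**1.3. Remark.** If $\omega=d\theta$ with $\theta$ bounded, then by Stokes' theorem
$$\Big|\int_Y\omega\Big|\le \sup|\theta|\cdot\operatorname{Length}(\partial Y)\tag{1}$$
for every compact oriented surface $Y$ with boundary. This classical obstruction (cf. [Gr]) is the only one that we use. In §2 the surfaces $Y$ are totally real, and in §4 they are complex curves.

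The next two lemmas are forms of comparison arguments familiar from [DGZ, KZ, FW].

**1.4. Lemma.** *If $N_{M'}(q,r)\subset M\subset M'$, then $s_M(q)\ge s_{M'}(q)\tanh r$.*

*Proof.* Let $\varphi\colon M'\to B$ be injective, with $\varphi(q)=0$ and $\varphi(M')\supset tB$. The map $Z\mapsto\varphi^{-1}(tZ)$ from $B$ to $M'$ does not increase distances. Hence $\varphi(N_{M'}(q,r))\supset (t\tanh r)B$. Restrict $\varphi$ to $M$. $\square$

**1.5. Lemma.** *For every $\kappa\in(0,1)$ there is $c(\kappa)>0$ with the following property. Suppose that a domain $M$ lies in a ball of radius $r$ and contains a ball of radius $\kappa r$, the two balls being tangent at $p$. Then $s_M\ge c(\kappa)$ on the ball of radius $\kappa r/2$ internally tangent to them at $p$.*

*Proof.* We may assume that the outer ball is $B$. Put $\delta(Z)=\operatorname{Re}\langle p-Z,p\rangle$. The inner ball is $\{|Z-p|^2<2\kappa\,\delta(Z)\}$. Let $q$ lie in the ball of radius $\kappa/2$, and write $\delta=\delta(q)$. Then $|q-p|^2<\kappa\delta$ and $1-|q|^2\le2\delta$.

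Let $d_B(q,Z)\le\operatorname{artanh}t$, where $t\le\frac12$. The usual formula for the automorphism exchanging $0$ and $q$ gives
$$|Z-q|\le2t\sqrt{1-|q|^2}\le3t\sqrt\delta,\qquad |\langle Z-q,q\rangle|\le2t(1-|q|^2)\le4t\delta .$$
Therefore $\delta(Z)\ge(1-7t)\delta$ and $|Z-p|\le(\sqrt\kappa+3t)\sqrt\delta$. For $t$ small in terms of $\kappa$ alone, $Z$ lies in the inner ball. Apply Lemma 1.4 with $M'=B$. $\square$

## §2. A contractible domain whose canonical metrics are not Kähler hyperbolic

Consider the domain
$$G=\big\{(\zeta,\xi,w)\in\mathbb C^3 : \ |w|^2e^{|\zeta|^2}+|\xi-\bar\zeta|^2<1\big\}.$$

**2.1. Theorem.** *The domain $G$ is contractible and is biholomorphic to a bounded uniformly squeezing domain. Neither its Bergman metric nor its complete Kähler–Einstein metric is Kähler hyperbolic. The same holds for $G\times B^{n-3}$, $n>3$.*

*Proof.* The map $(\zeta,\xi,w)\mapsto(\zeta,\ \xi-\bar\zeta,\ we^{|\zeta|^2/2})$ is a diffeomorphism of $G$ onto $\mathbb C\times B^2$. The defining function is strictly plurisubharmonic, so $G$ is pseudoconvex.

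Put $\alpha=\xi-\zeta$ and $\beta=\xi+\zeta$. Then $\xi-\bar\zeta=\operatorname{Re}\alpha+i\operatorname{Im}\beta$. Hence $G$ lies in a product of two strips and a disc, and is biholomorphic to a bounded domain.

The domain is preserved by the rotations $(e^{i\vartheta}\zeta,e^{-i\vartheta}\xi,e^{i\psi}w)$ and by the Weyl transformations
$$T_a(\zeta,\xi,w)=\big(\zeta+a,\ \xi+\bar a,\ we^{-\bar a\zeta-|a|^2/2}\big),\qquad a\in\mathbb C .$$

**Claim 1.** *$G$ is uniformly squeezing.*

By these symmetries it suffices to consider the points $tp$, where $0\le t<1$ and $p=(0,r_1,r_2)$ with $r_1,r_2\ge0$, $r_1^2+r_2^2=1$. Introduce the affine coordinates
$$L=r_1\alpha+r_2w,\qquad \tau_1=\beta-r_1,\qquad \tau_2=r_1w-r_2\alpha ,$$
and set $P=1-L+\frac14(\tau_1^2-\tau_2^2)$. The map $(P,\tau_1,\tau_2)$ is a polynomial automorphism of $\mathbb C^3$ which sends $p$ to $0$.

Let $v=(\xi-\bar\zeta,w)$ and $v_0=(r_1,r_2)$. On $G$ we have $|v|<1$, and so
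$$1-\operatorname{Re}L=1-\operatorname{Re}\langle v,v_0\rangle>\tfrac12|v-v_0|^2 .$$
Moreover $(\operatorname{Im}\tau_1)^2+(\operatorname{Re}\tau_2)^2\le|v-v_0|^2$, and
$$\operatorname{Re}(\tau_1^2-\tau_2^2)=|\tau|^2-2(\operatorname{Im}\tau_1)^2-2(\operatorname{Re}\tau_2)^2 .$$
It follows that $\operatorname{Re}P>\frac14|\tau|^2$ on $G$. Thus
$$\Psi_p=\Big(\frac{1-P}{1+P},\ \frac{\tau_1}{1+P},\ \frac{\tau_2}{1+P}\Big)$$
embeds $G$ into $B^3$. It is biholomorphic near $p$ and sends $p$ to $(1,0,0)$.

The boundary of $G$ is smooth, and $\Psi_p$ depends smoothly on $p$, which runs over a compact arc. Hence $\Psi_p(G)$ contains a ball tangent to the unit sphere at $(1,0,0)$, of radius independent of $p$. The ray $t\mapsto tp$ meets $\partial G$ transversally. So Lemma 1.5 bounds $s_G(tp)$ from below for $t\ge t_0$, with $t_0<1$ independent of $p$. The points with $t\le t_0$ form a compact subset of $G$, on which $s_G$ is bounded below as well. This proves Claim 1.

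**Claim 2.** *Let $\omega$ be the Bergman or the Kähler–Einstein form. Its restriction to the plane $\Pi=\{\xi=\bar\zeta,\ w=0\}$ is $c\,i\,d\zeta\wedge d\bar\zeta$ with $c>0$.*

We have $\omega=c\,i\partial\bar\partial V$, where $e^V$ is the Bergman kernel or the density of the Kähler–Einstein volume form. In both cases
$$V\circ T_a+\log|\det T_a'|^2=V,\qquad \log|\det T_a'|^2=|\zeta|^2-|\zeta+a|^2 .$$
Hence $V_0=V-|\zeta|^2$ is invariant under all $T_a$. These maps act on $\Pi$ as the full group of translations. The restriction of $\bar\partial V_0$ to $\Pi$ is therefore a $1$-form with constant coefficients, and so is closed. Claim 2 follows.

The metric induced on $\Pi$ is also translation invariant. For the disc $Y=\{|\zeta|\le r\}\subset\Pi$, the left side of (1) equals $2\pi cr^2$, while $\partial Y$ has length $O(r)$. So $\omega$ is not $d$-bounded. Since $G$ is simply connected, $\omega$ is not Kähler hyperbolic.

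A product of uniformly squeezing domains is uniformly squeezing, and its two canonical metrics are product metrics. This gives the last assertion. $\square$

**2.2. Remarks.** 1. The argument in [Ye] passes through a uniform bound on the derivatives of Jacobians of transition maps between squeezing charts. Note that here $d\log\det T_a'=-\bar a\,d\zeta$ is unbounded in $a$.

2. The domain $G$ does carry other $d$-bounded Kähler forms. If $\varrho$ denotes the left side of its defining inequality, then $-i\partial\bar\partial\log(1-\varrho)$ is one. To exclude all metrics equivalent to the Kobayashi metric, we need complex curves in (1).

## §3. Ball bundles over deep coverings of a bordered surface

**3.1. Notation.** Let $X_0=\Delta/\Gamma_0$ be the interior of a compact bordered Riemann surface $\bar X_0$ of negative Euler characteristic. The group $\Gamma_0$ is free and convex cocompact. Let $\Lambda$ be its limit set and put $\Delta^*=\bar\Delta\setminus\Lambda$, so that $\bar X_0=\Delta^*/\Gamma_0$. We write $|\gamma|$ for word length. The letters $c,C$ denote positive constants that may depend on $\Gamma_0$ and on the fixed choices below, but not on the large integer parameter $R$.

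For each $R$ choose a normal subgroup $\Gamma_R\subset\Gamma_0$ such that
$$|\gamma|\ge R\ \text{ for }\gamma\in\Gamma_R\setminus\{1\},\qquad N:=[\Gamma_0:\Gamma_R]\le e^{CR}.\tag{2}$$
To get one, embed $\Gamma_0$ in $\mathrm{SL}_2(\mathbb Z)$ and reduce modulo a prime of size $e^{CR}$, as in [Ma]. Put $X_R=\Delta/\Gamma_R$ and $\bar X_R=\Delta^*/\Gamma_R$.

By the Gunning–Narasimhan theorem [GN], there is a holomorphic immersion $y$ into $\mathbb C$ of a neighbourhood of $\bar X_0$ in its double. We view $y$ as a $\Gamma_0$-invariant function of $z$ near $\Delta^*$, and set
$$j=\frac{dz}{dy},\qquad \rho=\frac{1-|z|^2}{|j|},\qquad M_R=\{(x,w)\in X_R\times\mathbb C^2 : |w|^2<\rho(x)\}.$$
The function $\rho$ descends to a bounded function on $X_0$. It does not change when we replace the uniformizing coordinate $z$ by its image under an automorphism of $\Delta$. The groups $\Gamma_0/\Gamma_R$ and $U(2)$ act on $M_R$, through $x$ and $w$ respectively.

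**3.2. Theorem.** *There is an absolute constant $\sigma>0$ such that, for every $X_0$ and all sufficiently large $R$, the manifold $M_R$ is biholomorphic to a bounded domain $D\subset\mathbb C^3$ with the following properties:*

*a) $s_D\ge\sigma$ everywhere;*

*b) $\partial D$ is a smooth hypersurface near some point $p$, and at each boundary point near $p$ the domain $D$ contains a tangent ball of radius $1/20$ and lies in a tangent ball of radius $100$.*

The proof occupies the rest of this section. The image $D$ will be close to the unit ball with a very thin appendage, which carries all the topology of $X_R$.

**3.3. A function that blows up on the limit set.** Write $d(z)=\operatorname{dist}(z,\Lambda)$. Let $F_0\subset\Delta^*$ be the closure of a standard fundamental domain. For $z$ in a small compact neighbourhood of $F_0$ and $\gamma\in\Gamma_0$, we have the standard distortion estimates
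$$d(\gamma z)\asymp|\gamma'(z)|\asymp 1-|\gamma(0)|,\qquad ce^{-C|\gamma|}\le|\gamma'(z)|\le Ce^{-c|\gamma|},\qquad |\gamma''(z)/\gamma'(z)|\le C.\tag{3}$$
They follow from the formula for a Möbius transformation and from convex cocompactness.

The set $\Lambda$ has dimension $\delta<1$ [Be]. It carries a finite measure $\mu$ which gives mass at least $cr^\delta$ to every disc of radius $r\le1$ centred on $\Lambda$ [Su]. Fix $\delta'\in(\delta,1)$, and then $\vartheta>0$ with $\delta'(\frac\pi2+\arcsin\vartheta)<\frac\pi2$.

Let $U\supset\Delta^*$ be the preimage of a thin collar neighbourhood of $\bar X_0$. It is simply connected. By (3) and the identity $|\gamma z|^2-1=|\gamma'(z)|(|z|^2-1)$, we may assume that $U$ is bounded and that $|z|-1<\vartheta\,d(z)$ on $U$. Then $|\arg(1-\bar\zeta z)|<\frac\pi2+\arcsin\vartheta$ for $z\in U$ and $\zeta\in\Lambda$. Hence
$$u_0(z)=\int_\Lambda(1-\bar\zeta z)^{-\delta'}d\mu(\zeta)$$
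is holomorphic on $U$ and satisfies $c\,d(z)^{\delta-\delta'}\le\operatorname{Re}u_0\le|u_0|\le C\,d(z)^{-\delta'}$. Let $u$ be a large positive multiple of $\sqrt{u_0}$, so that $|u|\ge2$.

Fix a connected compact neighbourhood $F\subset U$ of $F_0$. We call the sets $\gamma F$ *tiles*. Let $\ell$ be a branch of $\log j$ on $U$. Since $j(\gamma z)=\gamma'(z)j(z)$, the oscillation of $\ell$ on each tile is bounded by (3). Joining $F$ to $\gamma F$ by a chain of adjacent tiles, we obtain on $\gamma F$
$$|\arg u|\le\frac\pi4,\qquad \log|u|\asymp1+|\gamma|,\qquad |\ell|\le C(1+|\gamma|),\qquad |j|\le C.\tag{4}$$

Choose $r_0>0$ so that, for every $z\in\gamma F_0$, the disc of radius $2r_0$ about $z$ in the local coordinate $y$ lies in $\gamma F$. Let $D_z$ be the concentric disc of radius $r_0$. We write $\partial=d/dy$. By Cauchy's estimates, a bound for a holomorphic function on the tile also bounds its first two $\partial$-derivatives on $D_z$.

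**3.4. Poincaré series.** Call $z\in\Delta^*$ *reduced* if $z\in\gamma_0F_0$, where $\gamma_0$ is a shortest element of the coset $\Gamma_R\gamma_0$. Every point of $\bar X_R$ has a reduced representative. By (2), all other elements of that coset have length at least $R/2$.

Let $m\ge3$ be a constant to be chosen below. Put
$$\chi=e^{-u/R^m},\qquad \Theta\varphi=\sum_{\gamma\in\Gamma_R}\varphi\circ\gamma .$$
Let $\varphi$ be one of the functions $e^{-u/R^3}$, $\chi$, $z\chi$, $\ell\chi$. By (4), on a tile $\gamma F$ with $|\gamma|=k\ge R/2$ and $R$ large we have $|\varphi|\le\exp(-e^{ck})$. There are at most $C^k$ such tiles. So the series converges near $\Delta^*$, and
$$\Theta\varphi=\varphi+O(e^{-R^2})\quad\text{on the tile }\gamma_0F\text{ of any reduced point.}\tag{5}$$
We define two functions on $\bar X_R$:
$$H=1-\Theta(e^{-u/R^3}),\qquad \lambda=\Theta(\ell\chi).$$
By (4) and (5), $|H|\le2+o(1)$, $\operatorname{Re}H\ge-O(e^{-R^2})$ and $|\lambda|\le C\log R$.

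Say that a pair $(x,x')$ of points of $\bar X_R$ is *distant* if $x'$ has no representative in $D_z$, where $z$ represents $x$. The next claim is a quantitative form of Whitney's general position argument.

**Claim 1.** *Put $\eta_1=N^{-4}e^{-3R}$. For large $R$ there are $\Gamma_R$-invariant holomorphic functions $e_1,e_2$, of size $O(e^{-R})$ on all tiles, such that*
$$f=\Theta(z\chi)+e_1,\qquad h=2H+e_2$$
*have the following property. If $(x,x')$ is distant and $|y(x)-y(x')|\le\eta_1$, then*
$$|f(x)-f(x')|+|h(x)-h(x')|\ge\eta_1 .$$

*Proof.* Let $\psi_1,\dots,\psi_{2N}$ be the translates of $\Theta\chi$ and $\Theta(z\chi)$ under $\Gamma_0/\Gamma_R$. They are uniformly bounded.

We first show that on every distant pair one of them takes values differing by at least some $c>0$. After a translation, $x$ is represented by $z\in F_0$, and there $\chi=1+o(1)$. Let $z'$ be a reduced representative of $x'$. Suppose that both $\Theta\chi$ and $\Theta(z\chi)$ change by less than $c$ between $x$ and $x'$. Then (5) gives $|\chi(z')-1|<c+o(1)$ and $|z'\chi(z')-z|<c+o(1)$. So $|z'-z|<2c+o(1)$. For small $c$ this forces $z'\in D_z$, a contradiction.

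Put $\varepsilon=e^{-R}/N$ and $e_i=\varepsilon\sum_\nu\xi_{i\nu}\psi_\nu$, where the $\xi_{i\nu}$ are independent and uniformly distributed in $\Delta$. For a fixed distant pair, the probability that both $f$ and $h$ change by at most $t$ is at most $C(t/\varepsilon)^4$. To see this, condition on all the variables except the two that multiply a separating $\psi_\nu$.

The surface $\bar X_R$ is covered by $CN$ discs $D_z$. Hence the pairs in the statement can be divided into at most $CN^2\eta_1^{-2}$ classes, in each of which $x$ and $x'$ stay in fixed discs and vary by $O(\eta_1)$ in the coordinate $y$. Choose one pair from each class. The derivatives $\partial f$, $\partial h$ are bounded uniformly in the $\xi_{i\nu}$. So if the conclusion fails for some pair, then $f$ and $h$ change by $O(\eta_1)$ on one of the chosen pairs. This has probability at most
$$CN^2\eta_1^{-2}(\eta_1/\varepsilon)^4=CN^{-2}e^{-2R}<1.\qquad\square$$

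**3.5. The embedding.** With $f$ and $h$ as in Claim 1, put
$$g=\frac yR,\qquad a=R\,(\partial f-e^{\lambda}),\qquad b=\exp\Big(\frac\lambda2-R^{5/2}H\Big),$$
and define $\Phi\colon M_R\to\mathbb C^3$ by
$$\Phi(x,w)=\big(f+abw_1,\ \ g+bw_1,\ \ h+bw_2\big).$$
The coefficient $a$ is chosen so that $\partial f-a\,\partial g=e^\lambda$, which has no zeros. On all the discs $D_z$ we have
$$|a|+|\partial a|+|\partial\lambda|+|e^{\pm\lambda}|\le R^C.\tag{6}$$

We record the behaviour of $\Phi$ in two overlapping zones. In both, $z$ is a reduced representative of $x$, and $(x,w)\in M_R$.

*The near zone* $|u(z)|\le R^4$. By (4), on the tile of $z$ we have $|u|\le R^{C_1}$ and $|j|\ge R^{-C_1}$, with $C_1$ independent of $m$. Fix $m=8C_1+8$. Since $\partial z=e^\ell$, formula (5) gives
$$f-z,\quad \lambda-\ell,\quad a\ =\ O(R^{-m/2})\qquad\text{on }D_z .\tag{7}$$
By Koebe's theorem, $D_z$ contains the Euclidean disc of radius $R^{-m/4}$ about $z$. From (7) and the lower bound for $\operatorname{Re}H$ we also get
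$$|bw|\le(1+o(1))\sqrt{1-|z|^2}.\tag{8}$$

*The thin zone* $|u(z)|\ge R^2$. Here $\operatorname{Re}H\ge1-e^{-\operatorname{Re}u/R^3}-O(e^{-R^2})\ge1/(2R)$. By (6),
$$|bw|+|abw|\le\eta:=\exp(-R^{5/4}).\tag{9}$$
By (2), $R\eta=o(\eta_1)$.

**Claim 2.** *For large $R$ the map $\Phi$ is injective.*

*Proof.* Suppose that $\Phi(x,w)=\Phi(x',w')$, and let $z,z'$ be reduced representatives of $x,x'$. Since $b$ has no zeros, it is enough to show that $x=x'$. Let $t$ be the common value of the second coordinate; it is bounded by (8) and (9). Equality of the first coordinates reads
$$f_t(x)=f_t(x'),\qquad\text{where}\quad f_t=f+a\,(t-g).$$
Up to interchanging the two points, there are three cases.

*Both points lie in the near zone.* By (7), $f_t$ differs from the identity by $O(R^{-m/2})$ on the Euclidean discs of radius $R^{-m/4}$ about $z$ and $z'$. Hence $|z-z'|=O(R^{-m/2})$. By Cauchy's estimate, $df_t/dz=1+o(1)$ on the segment joining them. Thus $z=z'$.

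*We have $|u(z)|<R^2$ and $|u(z')|>R^4$.* Then $H(x)=o(1)$ and $H(x')=1+o(1)$. By (8), the third coordinate of $\Phi(x,w)$ has modulus at most $1+o(1)$. By (9), that of $\Phi(x',w')$ is $2+o(1)$. So this case does not occur.

*Both points lie in the thin zone.* By (9), each of $f,g,h$ changes by at most $2\eta$ between $x$ and $x'$. In particular $|y(x)-y(x')|\le2R\eta$. By Claim 1 the pair is not distant, so $x'$ has a representative in $D_z$. On the segment joining the two points in the coordinate $y$ we have $|t-g|\le3\eta$. Therefore (6) gives
$$\partial f_t=e^\lambda+(t-g)\,\partial a=e^{\lambda(x)}(1+o(1))$$
on this segment. Hence $x=x'$. $\square$

Thus $\Phi$ maps $M_R$ biholomorphically onto a domain $D\subset\mathbb C^3$.

**3.6. The shape of the image.** The map $(z,W)\mapsto(z\bmod\Gamma_R,\ e^{-\ell/2}W)$ is a covering $B^3\to M_R$. Let $\hat\Phi$ be its composition with $\Phi$. The same formula defines $\hat\Phi$ on a fixed neighbourhood of $\Delta^*\times\mathbb C^2$. On compact subsets of this neighbourhood $H=O(R^{-3})$. Together with (7), this shows that
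$$\hat\Phi\to\mathrm{id}\quad\text{locally uniformly near }\Delta^*\times\mathbb C^2,\quad R\to\infty.\tag{10}$$

Let $\Sigma$ be the closure of $\{e^{-t}:|\arg t|\le\pi/4\}$; it contains $1$. Put
$$\Lambda\Sigma=\{\zeta\varsigma:\zeta\in\Lambda,\ \varsigma\in\Sigma\},\qquad E=\{(e,0,v): e\in\Lambda\Sigma,\ |v|\le4\}.$$
Consider a sequence of points of the manifolds $M_R$, $R\to\infty$, with reduced representatives $z_R\to z_\infty$. If $z_\infty\notin\Lambda$, then (10) applies. If $z_\infty\in\Lambda$, then $bw\to0$ and $abw\to0$ by (7)–(9), while $f=z_R\chi(z_R)+o(1)$ and $g\to0$. Hence:
$$\text{if }z_\infty\in\Lambda,\text{ all limit points of the images under }\Phi\text{ lie in }E.\tag{11}$$
In particular, $D$ lies in a neighbourhood of $\bar B^3\cup E$ that shrinks as $R\to\infty$. So $D\subset5B^3$ for large $R$.

Let $S$ be the compact set of all $p=(z,W_1,0)\in\partial B^3$ such that $\operatorname{Re}(e\bar z)\le\frac12$ for every $e\in\Lambda\Sigma$.

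**Claim 3.** *For large $R$ the following holds for all $p\in S$. At each point $p'\in\partial D$ with $|p'-p|\le1/100$, the boundary is smooth, and $D$ contains a tangent ball of radius $1/20$ and lies in a tangent ball of radius $100$.*

*Proof.* We have $\operatorname{Re}\langle Z,p\rangle\le\frac12$ on $E$. A point of $\bar B^3$ whose first coordinate lies in $\Lambda$ belongs to $E$. Hence the closed cap $\{Z\in\bar B^3:\operatorname{Re}\langle Z,p\rangle\ge\frac34\}$ lies over $\Delta^*$. So (10) holds near this cap with all derivatives, uniformly in $p\in S$.

By (10) and (11), the part of $D$ in the half-space $\operatorname{Re}\langle Z,p\rangle>\frac45$ comes entirely from this cap. In that half-space, therefore, $D$ is bounded by a hypersurface which is $C^2$-close to the unit sphere. This gives the inner ball.

It also shows that the part of $D$ in a fixed neighbourhood of $p'$ lies in the outer ball. For the rest of $D$ it suffices to check strict inclusion in the limit $R\to\infty$, when $p'$ lies on the unit sphere. The outer ball is then
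$$\{|Z-p'|^2<200\operatorname{Re}\langle p'-Z,p'\rangle\},$$
and it contains $\bar B^3\setminus\{p'\}$. For $Z\in E$ the left side of the inequality is less than $27$ and the right side is greater than $90$. $\square$

**3.7. Proof of Theorem 3.2.** Since $(0,1,0)\in S$, Claim 3 gives (b).

To prove (a), call $z\in\Delta^*$ *well placed* if $\operatorname{Re}(e\bar z)<\frac13$ for all $e\in\Lambda\Sigma$. This is an open condition. Every point of $\Delta^*$ becomes well placed after a suitable change of the uniformizing coordinate. An interior point can be moved to $0$. A boundary point can be moved to $1$ while $\Lambda$ is moved into an arbitrarily small arc about $-1$. This suffices, because $\operatorname{Re}\varsigma\ge-e^{-\pi/2}>-\frac14$ on $\Sigma$.

By compactness, there are finitely many coordinates such that each point of $\bar X_0$ has a well placed representative in one of them. Carry out 3.3–3.6 in each of these coordinates, and take $R$ large enough for all of them. We obtain finitely many embeddings of the same manifold $M_R$.

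Using the actions of $\Gamma_0/\Gamma_R$ and $U(2)$, we need only estimate the squeezing function at the image of a point $q=(z,W_1,0)\in B^3$, where $z$ is well placed in one of the coordinates. Let $D$ and $\hat\Phi$ correspond to that coordinate, and put $\delta_0=1/500$.

If $|q|\le1-\delta_0$, then by (10) the domain $D\subset5B^3$ contains the ball of radius $\delta_0/2$ about $\hat\Phi(q)$. So $s_D(\hat\Phi(q))\ge\delta_0/20$.

If $|q|>1-\delta_0$, then $p=q/|q|$ belongs to $S$. Let $p'$ be a point of $\partial D$ nearest to $\hat\Phi(q)$. By (10), $|\hat\Phi(q)-p'|\le2\delta_0$ and $|p'-p|\le4\delta_0$. The point $\hat\Phi(q)$ lies on the inner normal at $p'$. Claim 3 and Lemma 1.5 give $s_D(\hat\Phi(q))\ge c(1/2000)$.

Both bounds are absolute. $\square$

## §4. A uniformly squeezing domain with no $d$-bounded metric

**4.1. Theorem.** *For every $n\ge3$ there are a bounded uniformly squeezing domain $\Omega\subset\mathbb C^n$ and smooth compact complex curves with boundary $Y_k\subset\Omega$ such that*
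$$\frac{\operatorname{Area}(Y_k)}{\operatorname{Length}(\partial Y_k)}\longrightarrow\infty$$
*in every Hermitian metric equivalent to $k_\Omega$.*

**4.2. Corollary.** *No Kähler metric on $\Omega$ equivalent to $k_\Omega$ is $d$-bounded, and $\Omega$ does not have bounded intrinsic geometry.*

*Proof.* The first statement follows from (1), since the integral of a Kähler form over a complex curve is its area. If $g$ and $\lambda$ were as in 1.1, then $i\partial\bar\partial\lambda=d(i\bar\partial\lambda)$ would be equivalent to $k_\Omega$ by Theorem 1.2(a),(d). This again contradicts (1). $\square$

We build $\Omega$ in the manner of Klein's combination theorem. The pieces are placed in the ball by automorphisms and then intersected. First we make each piece agree with the ball near one boundary point. The point $p$ of Theorem 3.2(b) serves as an exposed point in the sense of [DFW].

**4.3. Lemma.** *Let $D$ be as in Theorem 3.2, and let $K\subset D$ be compact. There is a Euclidean ball $B'$ such that $W=D\cap B'$ has the following properties:*

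*a) $W$ is connected and contains $K$;*

*b) $W$ contains the intersection of $B'$ with a neighbourhood of some point of $\partial B'$;*

*c) $s_W\ge\sigma':=\min(\sigma,c_3)\tanh1$.*

*Proof.* Let $\nu$ be the outer unit normal at $p$. Let $B_0$ be the ball of radius $200$ tangent to $\partial D$ at $p$ and containing $D$. Then $\bar D\setminus\{p\}\subset B_0$. Put $B'=B_0-\tau\nu$, where $\tau>0$ is small. The removed set $D\setminus B'$ shrinks to $p$ as $\tau\to0$, so $K\subset W$. The point $p-\tau\nu$ lies in $D\cap\partial B'$, which gives (b).

Let $\hat D$ be the convex hull of $D$. The tangent hyperplanes at the boundary points near $p$ support $D$. Hence $D\cap Q=\hat D\cap Q$ for a small ball $Q$ centred at $p$, and $W\cap Q$ is convex. For small $\tau$ the removed set lies well inside a smaller concentric ball $Q'$. Given a path in $D$ between two points of $W$, replace the part between its first and last visits to $\bar Q'$ by a segment. The new path lies in $W$. This proves (a).

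Choose $r>0$ so that $N_{B_0}(q,1)\subset Q$ whenever $q\in B_0$ and $|q-p|<r$. Then take $\tau$ so small that the removed set is at $B_0$-distance more than $1$ from $\{q\in B_0:|q-p|\ge r\}$. Let $q\in W$.

If $|q-p|\ge r$, then $N_D(q,1)\subset D\cap N_{B_0}(q,1)\subset W$. Apply Lemma 1.4 with $M'=D$.

If $|q-p|<r$, take the convex domain $M'=\hat D\cap B'$. It satisfies $W\subset M'\subset B_0$, and $N_{M'}(q,1)\subset M'\cap Q\subset W$. Apply Lemma 1.4 and Theorem 1.2(b). This proves (c). $\square$

**4.4. Proof of Theorem 4.1.** It suffices to treat $n=3$. For larger $n$, take $\Omega\times B^{n-3}$ and the curves $Y_k\times\{0\}$.

*The pieces.* For $k\ge1$, let $X_0$ be a hyperbolic surface of genus $k$ with one funnel, whose convex core is bounded by a geodesic of length $1$ (in curvature $-1$). By Gauss–Bonnet, the core has area $2\pi(2k-1)$. Take $R$ as in Theorem 3.2, and write $X_k$ for the covering $X_R$. Let $Y_k\subset X_k$ be the preimage of the core. In the hyperbolic metric,
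$$\operatorname{Area}(Y_k)=2\pi(2k-1)\operatorname{Length}(\partial Y_k).\tag{12}$$
Let $K_k$ be the closed $1$-neighbourhood of $Y_k$ for the distance $d_{X_k}$. Identify $X_k$ with the zero section of $M_R\cong D$.

Apply Lemma 4.3 to $K_k$, and rescale $B'$ to the unit ball $B$. We get a domain $W_k\subset B$ with $s_{W_k}\ge\sigma'$, containing a holomorphic copy of $K_k$. The bundle projection gives a holomorphic map
$$\pi_k\colon W_k\to X_k,$$
which is the identity on $K_k$. The closure of $(B\setminus W_k)\cup K_k$ omits some point of $\partial B$.

*The combination.* Choose points $p_k\in\partial B$ with pairwise disjoint Euclidean neighbourhoods. Then choose caps
$$V_k=\{Z\in B:\operatorname{Re}\langle Z,p_k\rangle>1-\delta_k\}$$
so small that $0\notin V_k$ and $d_B(V_k,V_l)>2$ for $k\ne l$. After a rotation of $W_k$, the omitted point is $-p_k$. Apply a high power of a hyperbolic automorphism of $B$ with repelling point $-p_k$ and attracting point $p_k$. Keeping the same notation, we may thus assume that
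$$(B\setminus W_k)\cup K_k\subset V_k .$$
Define
$$\Omega=\bigcap_{k\ge1}W_k .$$

The caps form a locally finite family in $B$, so $\Omega$ is open. It contains the convex set $B\setminus\bigcup V_k$, and $\Omega\cap V_k=W_k\cap V_k$. A point of $\Omega\cap V_k$ can be joined to $0$ by a path in $W_k$. This path stays in $\Omega$ until it first leaves $V_k$, and at that moment it is in the convex set. Hence $\Omega$ is connected.

For $q\in\Omega$, the ball $N_B(q,1)$ meets at most one of the caps. Choose $k$ so that it meets none other than $V_k$. Then
$$N_{W_k}(q,1)\subset W_k\cap N_B(q,1)\subset\Omega\subset W_k .$$
Lemma 1.4 gives $s_\Omega(q)\ge\sigma'\tanh1$. Thus $\Omega$ is uniformly squeezing.

*The curves.* We have $K_k\subset\Omega$. Let $v$ be a vector tangent to $X_k$ at a point $x\in Y_k$. The map $\pi_k|_\Omega$ gives $k_\Omega(v)\ge k_{X_k}(v)$. On the other hand, the universal covering $\Delta\to X_k$ sending $0$ to $x$ maps the disc of radius $\tanh1$ into $K_k\subset\Omega$. Therefore
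$$k_{X_k}(v)\le k_\Omega(v)\le\frac{k_{X_k}(v)}{\tanh1}.$$
So a Hermitian metric equivalent to $k_\Omega$ induces on $Y_k$ a metric equivalent to the hyperbolic one, with constants independent of $k$. The theorem now follows from (12). $\square$

**4.5. Remarks.** 1. The domain $\Omega$ is not simply connected, since $\pi_k$ restricts to the identity on $Y_k$. Corollary 4.2 concerns primitives on $\Omega$ itself, which is what bounded intrinsic geometry and the isoperimetric inequality involve. On a simply connected domain we have excluded only the two canonical metrics (Theorem 2.1). We do not know whether a simply connected uniformly squeezing domain always carries *some* $d$-bounded Kähler metric equivalent to its Kobayashi metric.

2. Our examples do not settle the case $n=2$. Nor do they settle whether a compact complex manifold whose universal covering is a bounded domain must be Kähler hyperbolic. In [Ye] the latter statement is obtained from the general assertion disproved in §2, so it needs a different argument.

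## References

[Be] A. F. Beardon, *Inequalities for certain Fuchsian groups*, Acta Math. **127** (1971).

[CY] S.-Y. Cheng, S.-T. Yau, *On the existence of a complete Kähler metric on non-compact complex manifolds and the regularity of Fefferman's equation*, Comm. Pure Appl. Math. **33** (1980).

[DGZ] F. Deng, Q. Guan, L. Zhang, *Properties of squeezing functions and global transformations of bounded domains*, Trans. Amer. Math. Soc. **368** (2016).

[DFW] K. Diederich, J. E. Fornæss, E. F. Wold, *Exposing points on the boundary of a strictly pseudoconvex or a locally convexifiable domain of finite 1-type*, J. Geom. Anal. **24** (2014).

[Do] H. Donnelly, *$L_2$ cohomology of the Bergman metric for weakly pseudoconvex domains*, Illinois J. Math. **41** (1997).

[FW] J. E. Fornæss, E. F. Wold, *An estimate for the squeezing function and estimates of invariant metrics*, arXiv:1411.3846.

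[Gr] M. Gromov, *Kähler hyperbolicity and $L_2$-Hodge theory*, J. Differential Geom. **33** (1991).

[GN] R. C. Gunning, R. Narasimhan, *Immersion of open Riemann surfaces*, Math. Ann. **174** (1967).

[KO] C. Kai, T. Ohsawa, *A note on the Bergman metric of bounded homogeneous domains*, Nagoya Math. J. **186** (2007).

[KZ] K.-T. Kim, L. Zhang, *On the uniform squeezing property and the squeezing function*, arXiv:1306.2390.

[LSY] K. Liu, X. Sun, S.-T. Yau, *Canonical metrics on the moduli space of Riemann surfaces I*, J. Differential Geom. **68** (2004).

[Ma] G. A. Margulis, *Explicit constructions of graphs without short cycles and low density codes*, Combinatorica **2** (1982).

[Mc] C. T. McMullen, *The moduli space of Riemann surfaces is Kähler hyperbolic*, Ann. of Math. **151** (2000).

[MY] N. Mok, S.-T. Yau, *Completeness of the Kähler–Einstein metric on bounded domains and the characterization of domains of holomorphy by curvature conditions*, Proc. Sympos. Pure Math. **39** (1983).

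[NA] N. Nikolov, L. Andreev, *Boundary behavior of the squeezing functions of $\mathbb C$-convex domains and plane domains*, Internat. J. Math. **28** (2017); arXiv:1609.02051.

[Su] D. Sullivan, *The density at infinity of a discrete group of hyperbolic motions*, Publ. Math. IHÉS **50** (1979).

[Ye] S.-K. Yeung, *Geometry of domains with the uniform squeezing property*, Adv. Math. **221** (2009). Statements are numbered as in arXiv:0906.4647.

[Zi] A. Zimmer, *Compactness of the $\bar\partial$-Neumann problem on domains with bounded intrinsic geometry*, J. Funct. Anal. **281** (2021); arXiv:2008.05953.
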